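\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.3in]{geometry}
\usepackage{times}
\usepackage{natbib}
\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\Lop}{\mathcal{L}}

\begin{document}
\title{On the marginal likelihood and order invariance}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The log marginal likelihood is a sum of one-step-ahead predictive scores whose value does not depend on the order of the data. Fong and Holmes proved that it is the only coherent score of a particular integral form, when a batch identity is required of all models and priors. We show that neither the integral form nor the batch identity is needed. We then ask how few models and priors suffice. Among regular proper scoring rules, any one model containing three distributions singles out the logarithmic score, while a model containing two need not. For binary data, any one prior of full support does so, with no regularity condition on the rule. For three or more categories the corresponding statement is false. Under a smooth prior every order invariant proper rule is a combination of logarithmic scores of coarsened outcomes; all such combinations are invariant under Dirichlet priors, and only the logarithmic score is under a generic prior. These results give a converse to the representation of the marginal likelihood by cumulative cross-validation.
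\end{abstract}

\section{Introduction}

A Bayesian model can be assessed by predicting each observation from its predecessors and adding the resulting scores \citep{Dawid1984}. Write $\pi$ for the prior, $\pi^{y_{1:i}}$ for the posterior given $y_{1:i}$, and $s(y\mid\pi)$ for the score given to beliefs $\pi$ when $y$ occurs. The prequential score is
\begin{equation}\label{eq:preq}
S(y_{1:n})=\sum_{i=1}^n s(y_i\mid \pi^{y_{1:i-1}}).
\end{equation}
For a likelihood $f_\theta$ with predictive density $q_\pi=\int f_\theta\,d\pi(\theta)$, the choice $s(y\mid\pi)=\log q_\pi(y)$ gives the log marginal likelihood. Other proper scoring rules \citep{Gneiting2007} have been proposed, mainly to accommodate vague priors \citep{Dawid2015,Shao2019}. As \citet{Shao2019} note, the total may then depend on how exchangeable data happen to be listed.

\citet{Fong2020} studied this issue for the general Bayesian update of \citet{Bissiri2016},
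\begin{equation}\label{eq:update}
d\pi^{y}(\theta)\propto \exp\{-w\,l(\theta,y)\}\,d\pi(\theta),
\end{equation}
where $l\ge0$ is a loss and $w>0$ is fixed. They take $s(y\mid\pi)=\log\int g\{l(\theta,y)\}\,d\pi(\theta)$ with $g$ continuous and decreasing, and call $g$ coherent if \eqref{eq:preq} always equals $\log\int g\{\sum_i l(\theta,y_i)\}\,d\pi(\theta)$. Their Proposition 1 states that the only nontrivial solution is $g(l)=\exp(-wl)$. This leaves three questions. The form of $s$ excludes the quadratic, ranked probability and Hyv\"arinen scores from the outset, so could one of these be order invariant? Does symmetry suffice, without the batch identity? And could some other score be invariant for the particular model and prior that an analyst uses?

Other characterizations of the logarithmic score rest on locality \citep{Bernardo1979,McCutcheon2019}, on a chain rule linking the scores of joint and conditional forecasts \citep{Smith2020}, or on a supermartingale requirement \citep{Polson2026}. We assume none of these. Our first result is similar in spirit to the characterization of the entropic risk measure by law invariance and time consistency \citep{Kupper2009}. Order invariance has been studied for expected information by \citet{Frankel2019}, and for gradient updates by \citet{Lee2026}. Here the update is Bayesian, and the condition is placed on realized scores.

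\section{Uniqueness of the marginal likelihood under order invariance}

\subsection{General Bayesian scores}

\begin{definition}
A score is order invariant under $\pi$ if \eqref{eq:preq} is a symmetric function of $y_{1:n}$ for every $n$.
\end{definition}

Adjacent transpositions generate all permutations, so this is equivalent to
\begin{equation}\label{eq:swap}
s(x\mid\rho)+s(y\mid\rho^x)=s(y\mid\rho)+s(x\mid\rho^y)
\end{equation}
for all observations $x,y$, whenever $\rho$ is $\pi$ or one of its posteriors.

We first allow the score to be any summary of the current distribution of the loss, such as a mean, a quantile, or a log predictive density with a variance penalty.

\begin{proposition}\label{p1}
Let $T$ be any real function of finitely supported distributions on $[0,\infty)$, and let $s(y\mid\pi)=T(\nu)$, where $\nu$ is the law of $l(\theta,y)$ under $\pi$. With the update \eqref{eq:update}, the score is order invariant for all finite parameter spaces, priors and losses if and only if
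\begin{equation}\label{eq:T}
T(\nu)=L\left\{\int e^{-wl}\,d\nu(l)\right\}+b(\operatorname{supp}\nu),
\end{equation}
where $L(tt')=L(t)+L(t')$ for $t,t'>0$ and $b$ is arbitrary. If $T$ is continuous in the weights on each finite set, zero weights included, then $L=a\log$ for a constant $a$, and $b$ is constant.
\end{proposition}

The proofs of all the propositions are in the Supplementary Material.

\begin{corollary}
For any function $g:[0,\infty)\to(0,\infty)$, the score $\log\int g\{l(\theta,y)\}\,d\pi(\theta)$ is order invariant for all finite parameter spaces, priors and losses if and only if $g$ is constant or proportional to $\exp(-wl)$.
\end{corollary}

\begin{proof}
By Proposition \ref{p1}, invariance is equivalent to $\int g\,d\nu=e^b(\int e^{-wl}d\nu)^a$. The left side is affine in $\nu$, which forces $a\in\{0,1\}$.
\end{proof}

The batch identity of \citet{Fong2020} implies order invariance and fixes the constant of proportionality, so the corollary contains their result.

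\subsection{A single model}

Now fix one model $\{f_\theta:\theta\in\Theta\}$ on an arbitrary sample space. The $f_\theta$ are strictly positive densities of distinct distributions, and updating is by Bayes' theorem. A scoring rule is a real function $s(y,q)$, measurable in $y$ and defined for finite mixtures $q$ of the $f_\theta$, and we set $s(y\mid\pi)=s(y,q_\pi)$. The rule is proper if $\int s(y,q')q(y)\,dy\le\int s(y,q)q(y)\,dy$ for all $q,q'$. We call it regular if, for each finite $\Theta_0\subseteq\Theta$, the function $s(y,q_\pi)$ is continuous in $\pi$ on the closed simplex of priors on $\Theta_0$, and $\sup_\pi|s(y,q_\pi)|$ is integrable under each $f_\theta$ with $\theta\in\Theta_0$. We call it logarithmic if
\[
s(y,q)=a\log q(y)+b(y)
\]
for some $a\ge0$ and some function $b$. For $a>0$, such a rule ranks models by their marginal likelihoods.

\begin{proposition}\label{p2}
(i) If $|\Theta|\ge3$, a regular proper rule is order invariant under every finitely supported prior if and only if it is logarithmic.

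(ii) If $\Theta=\{1,2\}$, the same is true unless all values of $\log(f_1/f_2)$ lie in $d\mathbb Z$ for some $d>0$. If they do, and $\log(f_1/f_2)$ is integrable under $f_1$ and $f_2$, then some regular strictly proper rule is order invariant under every prior and is not logarithmic.
\end{proposition}

The exception in (ii) occurs, for example, for Bernoulli trials with $\theta\in\{1/3,2/3\}$. Propriety cannot be dropped. If the $f_\theta$ are linearly independent then $q_\pi$ determines $\pi$, and $\Phi(\pi^y)-\Phi(\pi)$ is an order invariant rule for every function $\Phi$.

\subsection{A single prior}

The least that could be asked of a score is invariance under the one prior actually in use. We consider this for $\Y=\{1,\ldots,K\}$ and $f_\theta(y)=\theta_y$. Scoring rules are now real functions on $\Y\times\Delta$, where $\Delta$ is the open probability simplex. No regularity is assumed in this subsection.

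\begin{proposition}\label{p3}
Let $K=2$, and let $\pi$ be any prior with full support. A proper rule is order invariant under $\pi$ if and only if it is logarithmic.
\end{proposition}

The prior may be discrete or singular. It is natural to expect the same conclusion for every $K$, but this is false. Write $q(A)=\sum_{y\in A}q(y)$, and consider the coarsened logarithmic rules
\begin{equation}\label{eq:coarse}
s(y,q)=b(y)+\sum_{A\ni y}c_A\log q(A),\qquad \sum_{A\ni y}c_A=0\quad(y\in\Y),
\end{equation}
where $A$ ranges over the nonempty subsets of $\Y$. As $q(\Y)=1$, the coefficient $c_\Y$ enters only through the constraint. The family includes the logarithmic score of the cell containing $y$ in any partition of $\Y$, and linear combinations of such scores.

\begin{proposition}\label{p4}
Let $\pi$ have density proportional to $e^{u(\theta)}\prod_y\theta_y^{\alpha^0_y-1}$, where $\alpha^0_y>0$ and $u\in C^2(\bar\Delta)$.

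(i) Every proper rule that is order invariant under $\pi$ has the form \eqref{eq:coarse}.

(ii) If $u=0$, every rule of the form \eqref{eq:coarse} is order invariant under $\pi$.

(iii) For all $u$ in an open dense subset of $C^2(\bar\Delta)$, a proper rule is order invariant under $\pi$ if and only if it is logarithmic.
\end{proposition}

Parts (i) and (ii) give the complete list of order invariant proper rules for each Dirichlet prior.

\section{Order invariance and cross-validation}

Let $S_{CV}(y_{1:n};p)$ be the leave-$p$-out score per datum. It is the average of $s(y_j\mid\pi^{y_I})$ over training sets $I$ of size $n-p$ and indices $j\notin I$. \citet[Proposition 2]{Fong2020} proved that the logarithmic score satisfies
\begin{equation}\label{eq:cv}
S(y_{1:n})=\sum_{p=1}^nS_{CV}(y_{1:n};p).
\end{equation}
Their averaging argument, together with the results above, gives a converse.

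\begin{corollary}
Identity \eqref{eq:cv} holds for all data if and only if the score is order invariant under $\pi$. Hence Propositions \ref{p1}--\ref{p4} remain true with \eqref{eq:cv} in place of order invariance.
\end{corollary}

\begin{proof}
List the data in a uniformly random order. The expected $(n-p+1)$th term of \eqref{eq:preq} is then $S_{CV}(y_{1:n};p)$. The right side of \eqref{eq:cv} is therefore the average of $S$ over all orderings, and a function equals its symmetrization exactly when it is symmetric.
\end{proof}

\section{Illustration for the multinomial model}

The ranked logarithmic score \citep{Todter2012} adds the logarithmic scores of the binary forecasts of $\{y\le k\}$ for $k=1,\ldots,K-1$. It is strictly proper and has the form \eqref{eq:coarse}, but it is not logarithmic when $K\ge3$. Table \ref{tab} compares it with the logarithmic score and the quadratic score $2q(y)-\sum_xq(x)^2$ for $K=3$. Under the uniform prior the ranked score does not depend on the ordering. A mild tilt of the prior destroys this property.

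\begin{table}[h]
\centering
\caption{Prequential scores for three orderings of the same data}\label{tab}
\begin{tabular}{l|l|ccc}
Prior density & Rule & $(1,1,2)$ & $(1,2,1)$ & $(2,1,1)$\\ \hline
uniform & logarithmic & $-3.401$ & $-3.401$ & $-3.401$\\
 & ranked logarithmic & $-3.624$ & $-3.624$ & $-3.624$\\
 & quadratic & $0.918$ & $0.898$ & $0.898$\\ \hline
$\propto1+\theta_1$ & logarithmic & $-3.283$ & $-3.283$ & $-3.283$\\
 & ranked logarithmic & $-3.438$ & $-3.442$ & $-3.451$\\
 & quadratic & $1.001$ & $0.979$ & $0.975$
\end{tabular}
\end{table}

\section{Discussion}

Order invariance singles out the marginal likelihood even within one model, and in the categorical case typically under one prior. For other scores, cumulative cross-validation still provides a symmetric criterion, but in general it is no longer the total of a single pass through the data. The conclusions allow an additive term $b(y)$ common to all models. They do not remove the dependence of a general Bayesian score on model-specific shifts of the loss, discussed by \citet{McAlinn2026}.

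The single-prior problem is settled here for all full-support priors only when $K=2$. For $K\ge3$ we have not shown that Proposition \ref{p4}(i) extends beyond smooth densities, nor identified every prior that admits a non-logarithmic rule. For continuous data our result requires the prior to vary.

\begin{thebibliography}{}
\bibitem[Bernardo(1979)]{Bernardo1979} Bernardo, J. M. (1979). Expected information as expected utility. \emph{Annals of Statistics}, 7:686--690.
\bibitem[Bissiri et al.(2016)]{Bissiri2016} Bissiri, P. G., Holmes, C. C., and Walker, S. G. (2016). A general framework for updating belief distributions. \emph{Journal of the Royal Statistical Society B}, 78:1103--1130.
\bibitem[Crandall et al.(1992)]{Crandall1992} Crandall, M. G., Ishii, H., and Lions, P.-L. (1992). User's guide to viscosity solutions of second order partial differential equations. \emph{Bulletin of the American Mathematical Society}, 27:1--67.
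\bibitem[Dawid(1984)]{Dawid1984} Dawid, A. P. (1984). Statistical theory: the prequential approach. \emph{Journal of the Royal Statistical Society A}, 147:278--292.
\bibitem[Dawid and Musio(2015)]{Dawid2015} Dawid, A. P. and Musio, M. (2015). Bayesian model selection based on proper scoring rules. \emph{Bayesian Analysis}, 10:479--499.
\bibitem[Diaconis and Freedman(1990)]{Diaconis1990} Diaconis, P. and Freedman, D. (1990). On the uniform consistency of Bayes estimates for multinomial probabilities. \emph{Annals of Statistics}, 18:1317--1327.
\bibitem[Fong and Holmes(2020)]{Fong2020} Fong, E. and Holmes, C. C. (2020). On the marginal likelihood and cross-validation. \emph{Biometrika}, 107:489--496.
\bibitem[Frankel and Kamenica(2019)]{Frankel2019} Frankel, A. and Kamenica, E. (2019). Quantifying information and uncertainty. \emph{American Economic Review}, 109:3650--3680.
\bibitem[Gneiting and Raftery(2007)]{Gneiting2007} Gneiting, T. and Raftery, A. E. (2007). Strictly proper scoring rules, prediction, and estimation. \emph{Journal of the American Statistical Association}, 102:359--378.
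\bibitem[Kupper and Schachermayer(2009)]{Kupper2009} Kupper, M. and Schachermayer, W. (2009). Representation results for law invariant time consistent functions. \emph{Mathematics and Financial Economics}, 2:189--210.
\bibitem[Lee and Toner(2026)]{Lee2026} Lee, T. and Toner, W. (2026). Order-invariant online learning forces an exponential family. arXiv:2612.28764.
\bibitem[McAlinn and Takanashi(2026)]{McAlinn2026} McAlinn, K. and Takanashi, K. (2026). When is generalized Bayes Bayesian? A decision-theoretic characterization of loss-based updating. arXiv:2602.01573.
\bibitem[McCutcheon(2019)]{McCutcheon2019} McCutcheon, R. G. (2019). In favor of logarithmic scoring. \emph{Philosophy of Science}, 86:286--303.
\bibitem[Polson et al.(2026)]{Polson2026} Polson, N. G., Sokolov, V., and Zantedeschi, D. (2026). Bayes, E-values, and testing. arXiv:2602.04146.
\bibitem[Rockafellar(1970)]{Rockafellar1970} Rockafellar, R. T. (1970). \emph{Convex Analysis}. Princeton University Press.
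\bibitem[Shao et al.(2019)]{Shao2019} Shao, S., Jacob, P. E., Ding, J., and Tarokh, V. (2019). Bayesian model comparison with the Hyv\"arinen score: computation and consistency. \emph{Journal of the American Statistical Association}, 114:1826--1837.
\bibitem[Smith and Bickel(2020)]{Smith2020} Smith, Z. J. and Bickel, J. E. (2020). Additive scoring rules for discrete sample spaces. \emph{Decision Analysis}, 17:115--133.
\bibitem[T\"odter and Ahrens(2012)]{Todter2012} T\"odter, J. and Ahrens, B. (2012). Generalization of the ignorance score: continuous ranked version and its decomposition. \emph{Monthly Weather Review}, 140:2005--2017.
\end{thebibliography}

\appendix
\numberwithin{equation}{subsection}
\section{Supplementary Material}

Logarithmic rules are order invariant by the chain rule, so this direction is omitted below.

\subsection{Proof of Proposition \ref{p1}}

Identify a loss $l$ with $u=e^{-wl}\in(0,1]$, regard $T$ as a function of the law of $u$, and write $m(\xi)=\int u\,d\xi(u)$. Let $\rho$ be uniform on $\{1/2,1\}$ and let $\eta=\frac32(\delta_1-\delta_{1/2})$, so that $m(\eta)=m(\rho)$. For $|t-1|<1/3$, put $\rho_t=\rho+(t-1)\eta$ and $L_0(t)=T(\rho_t)-T(\rho)$.

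Let $\nu$ have finite support $A$, and let $\xi$ be a signed measure on $A$ of total mass zero with $|\xi|<\nu/3$ at each point. On $\Theta=A\times\{1/2,1\}$ take the prior $\nu\otimes\rho+\xi\otimes\eta$, which has marginals $\nu$ and $\rho$. Take observations $x$ and $y$ for which $e^{-wl}$ equals the first and second coordinate respectively. Updating on $y$ changes the first marginal to $\nu+\xi$. Updating on $x$ changes the second to $\rho_t$, with $t=m(\nu+\xi)/m(\nu)$. Thus \eqref{eq:swap} reads
\begin{equation}\label{eq:local}
T(\nu+\xi)-T(\nu)=L_0\{m(\nu+\xi)/m(\nu)\}.
\end{equation}
Taking $\nu=\rho_t$ and $\nu+\xi=\rho_{tt'}$ gives $L_0(tt')=L_0(t)+L_0(t')$ for $t,t'$ near $1$. Hence $L(t)=kL_0(t^{1/k})$ does not depend on the sufficiently large integer $k$. It satisfies $L(tt')=L(t)+L(t')$ on $(0,\infty)$ and agrees with $L_0$ near $1$. By \eqref{eq:local}, $T-L\circ m$ is locally constant on the connected set of laws with support $A$, which proves \eqref{eq:T}.

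Conversely, updating does not change supports. Under \eqref{eq:T}, both sides of \eqref{eq:swap} are therefore $L$ of the expectation of $e^{-wl(\theta,x)-wl(\theta,y)}$, plus the same two values of $b$.

Finally, continuity of $T$ makes $L$ continuous on an interval, so $L=a\log$. Letting all weights but one vanish gives $b(A)=b(\{u\})$ for each $u\in A$, so $b$ is constant. \qed

\subsection{Proof of Proposition \ref{p2}}

Suppose that $s$ is regular, proper and order invariant. We work with priors on a finite subset $\{1,\ldots,m\}$ of $\Theta$. Write $E_i$ for expectation when $Y_1,Y_2,\ldots$ are independent with density $f_i$, and $\pi^{(n)}$ for the posterior given $Y_{1:n}$.

\emph{Step 1: the total regret.} The function $s_i(\pi)=E_i\,s(Y_1,q_\pi)$ is continuous, and $|s_i|\le C$ for some $C$. Put $d_i(\pi)=s_i(\delta_i)-s_i(\pi)\ge0$. Propriety at $q_\pi$ gives
\[
\pi_id_i(\pi)\le\sum_{j\ne i}\pi_j\{s_j(\pi)-s_j(\delta_i)\}\le2C(1-\pi_i).
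\]
Since also $d_i\le2C$, we get $d_i(\pi)\le4C(1-\pi_i)$. Using $\pi_j\le(\pi_j/\pi_i)^{1/2}$,
\[
E_i(1-\pi^{(n)}_i)\le\sum_{j\ne i}(\pi_j/\pi_i)^{1/2}\left\{\int(f_if_j)^{1/2}\right\}^n,
\]
and each integral is less than $1$. Hence
\[
R_i(\pi)=\sum_{n\ge0}E_i\,d_i(\pi^{(n)})
\]
is finite and continuous on $\{\pi_i>0\}$. If $\pi$ and $\pi'$ have the same support, conditioning on $Y_{1:n}$ and applying propriety at $q_{\pi^{(n)}}$ shows, term by term, that
\begin{equation}\label{eq:Rproper}
\sum_i\pi_iR_i(\pi)\le\sum_i\pi_iR_i(\pi'),
\end{equation}
where the sums run over that support.

Now equate the prequential scores of $(x,Y_{1:n})$ and $(Y_{1:n},x)$, apply $E_i$, and let $n\to\infty$. By bounded convergence $E_i\,s(x,q_{\pi^{(n)}})\to s(x,f_i)$, so
\begin{equation}\label{eq:key}
s(x,q_\pi)-s(x,f_i)=R_i(\pi^x)-R_i(\pi)\qquad(\pi_i>0).
\end{equation}

\emph{Step 2: two-point priors.} Let $\chi_{ij}(t)$ be the value of $R_j-R_i$ at the prior on $\{i,j\}$ with $\log(\pi_i/\pi_j)=t$, and let $\lambda_{ij}=\log(f_i/f_j)$. Adding \eqref{eq:Rproper} to the same inequality with $\pi,\pi'$ interchanged shows that $\chi_{ij}$ is nondecreasing. By \eqref{eq:key},
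\[
\chi_{ij}\{t+\lambda_{ij}(x)\}-\chi_{ij}(t)=s(x,f_i)-s(x,f_j)
\]
for all $t$ and $x$. Together these facts imply that $\chi_{ij}(t)/t$ has a finite limit $a_{ij}\ge0$ as $t\to\infty$, and that
\[
s(\cdot,f_i)-s(\cdot,f_j)=a_{ij}\lambda_{ij}.
\]

By the strict form of H\"older's inequality, no $\log f_k$ is a convex combination of the others. In particular $\lambda_{ij}$ and $\lambda_{jk}$ are linearly independent for distinct $i,j,k$. The relation $a_{ij}\lambda_{ij}+a_{jk}\lambda_{jk}=a_{ik}(\lambda_{ij}+\lambda_{jk})$ then shows that all the $a_{ij}$ have a common value $a$. Consequently $b=s(\cdot,f_i)-a\log f_i$ is the same for all $i\in\Theta$. The continuous function $\tilde\chi_{ij}(t)=\chi_{ij}(t)-at$ has every $\lambda_{ij}(x)$ as a period, and so it is bounded.

\emph{Step 3: removing the periodic part.} Put $\tilde R_i=R_i+a\log\pi_i$. By \eqref{eq:key} and Step 2, $\tilde R_j-\tilde R_i$ is unchanged by updating. Updating is a bijection of the open simplex, so $\tilde R_j-\tilde R_i$ is unchanged by every reweighting $\pi_k\mapsto\pi_k\prod_rf_k(x_r)^{n_r}$ with $n_r\in\mathbb Z$, followed by normalization.

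The functions $\log f_1,\ldots,\log f_m$ are the vertices of a polytope, and point evaluations span the dual of their linear span. If $\{i,j\}$ is an edge of the polytope, there are therefore points $x_r$ and reals $\gamma_r$ such that $v_k=\sum_r\gamma_r\log f_k(x_r)$ satisfies $v_i=v_j>v_k$ for all $k\ne i,j$. By Dirichlet's theorem on simultaneous approximation, there are integers $N\to\infty$ and $n_r$ with $n_r-N\gamma_r\to0$ for all $r$. The corresponding reweightings of an interior $\pi$ converge to $\pi$ conditioned on $\{i,j\}$. Continuity on $\{\pi_i\pi_j>0\}$ now gives
\begin{equation}\label{eq:edge}
(\tilde R_j-\tilde R_i)(\pi)=\tilde\chi_{ij}\{\log(\pi_i/\pi_j)\}.
\end{equation}

If $|\Theta|\ge3$, apply this to a triple $\{i,j,k\}$, whose polytope is a triangle. It gives $\tilde\chi_{ij}(t)+\tilde\chi_{jk}(t')=\tilde\chi_{ik}(t+t')$ for all $t,t'$. Hence $\tilde\chi_{ij}(t+h)-\tilde\chi_{ij}(t)$ does not depend on $t$, and boundedness makes it zero. If $|\Theta|=2$ and the values of $\lambda_{12}$ lie in no lattice $d\mathbb Z$, the periods of $\tilde\chi_{12}$ are dense. In both cases every $\tilde\chi_{ij}$ is constant.

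The edge graph of a polytope is connected. For any $m$, \eqref{eq:edge} therefore yields $\tilde R_i(\pi)=r(\pi)+\kappa_i$ on the open simplex, for a function $r$ and constants $\kappa_i$. By \eqref{eq:Rproper}, $\sum_i\pi_iR_i(\pi)$ is concave with continuous supergradient $R$, so its derivative in a direction $h$ with $\sum_ih_i=0$ is $h\cdot R$. It follows that $\sum_i\pi_i\tilde R_i(\pi)=r(\pi)+\pi\cdot\kappa$ has derivative $h\cdot\tilde R=h\cdot\kappa$. Thus $r$ is constant, and \eqref{eq:key} becomes
\[
s(x,q_\pi)=s(x,f_i)-a\log(\pi^x_i/\pi_i)=a\log q_\pi(x)+b(x).
\]

\emph{Step 4: the lattice case.} Suppose that $\lambda=\lambda_{12}$ takes values in $d\mathbb Z$. Let $\psi$ be continuous, positive, nonconstant and $d$-periodic. Define
\[
q_t=\frac{e^tf_1+f_2}{1+e^t},\qquad \Phi(t)=\int_{-\infty}^t\frac{\psi(r)e^r}{1+e^r}\,dr,\qquad s(y,q_t)=\Phi\{t+\lambda(y)\}-\Phi(t).
\]
The prequential sum telescopes, so it is symmetric. Periodicity gives
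\[
\partial_ts(y,q_t)=\psi(t)\,\partial_t\log q_t(y).
\]
Thus $s$ extends continuously to $t=\pm\infty$ and is not logarithmic. It is regular because $|s|\le|\lambda|\max\psi$. Under any $q_{t_0}$, the derivative of the expected score is $\psi(t)$ times that for the logarithmic score. It therefore has the sign of $t_0-t$, and $s$ is strictly proper. \qed

\subsection{Proof of Proposition \ref{p3}}

Label the outcomes $0$ and $1$, and write $s_y(p)$ for the score when outcome $1$ is given probability $p$. Propriety implies that $s_1$ is nondecreasing and $s_0$ is nonincreasing. For a posterior with mean $p$ and variance $v>0$, the next posterior mean is either $p_+=p+v/p$ or $p_-=p-v/(1-p)$.

\emph{Step 1: concentration.} Consider the posterior after $n$ observations with average $z$, and let $\mu_4$ be its fourth central moment. We claim that, uniformly in $z$,
\begin{equation}\label{eq:conc}
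p-z\to0,\qquad \mu_4/v\to0\qquad(n\to\infty).
\end{equation}
The first limit is the uniform consistency of \citet{Diaconis1990}, and one argument proves both.

The posterior is proportional to $e^{-nD}d\pi(\theta)$, where the binary Kullback--Leibler divergence $D$ satisfies $2(z-\theta)^2\le D\le(z-\theta)^2/\{\theta(1-\theta)\}$. By symmetry take $z\le1/2$. For $\gamma\le1/16$ we have $D\le64\gamma$ on $[z+\gamma,z+2\gamma]$ and on $[z+3\gamma,z+4\gamma]$. Full support bounds the prior masses of these intervals below, uniformly in $z$. Hence, for some $c_\gamma>0$,
\[
v\ge c_\gamma e^{-64\gamma n},\qquad \mathrm{pr}(|\theta-z|>\epsilon\mid y_{1:n})\le c_\gamma^{-1}e^{(64\gamma-2\epsilon^2)n}.
\]
Choosing $\gamma<\epsilon^2/64$ shows that the tail probability is $o(v)$ for each $\epsilon>0$. This proves \eqref{eq:conc}.

In particular $p_+-p_-\to0$ uniformly. Given $p_0\in(0,1)$, observe a long run of zeros and then ones until the posterior mean first reaches $p_0$. This produces posteriors with $n$ arbitrarily large and
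\begin{equation}\label{eq:straddle}
p<p_0\le p_+.
\end{equation}

\emph{Step 2: a supermartingale.} Let $q$ be the current predictive distribution and $q^y$ the one after observing $y$. By \eqref{eq:swap} and propriety,
\[
\sum_yq(y)s(x,q^y)-s(x,q)=\sum_yq(y)\{s(y,q^x)-s(y,q)\}\le0.
\]
So if $p_j$ denotes the martingale of successive posterior means, $s_1(p_j)$ is a supermartingale.

\emph{Step 3: regularity.} Let $\sigma(p)=s_1(p-)\le s_1(p)$, which is lower semicontinuous. Fix $\delta>0$ and put $M=5/\delta$. We show that $\sigma$ is a concave function of $e^{Mp}$ on $(\delta,1)$. The argument touches $\sigma$ by a test function, as in the theory of viscosity solutions \citep{Crandall1992}.

If concavity fails, some $\psi(p)=c_1e^{Mp}+c_2$ with $c_1>0$ agrees with $\sigma$ at two points and exceeds it somewhere between them. After lowering $c_2$, there is a point $p_0>\delta$ with $\sigma(p_0)=\psi(p_0)$ and $\sigma\ge\psi$ nearby. Choose $\epsilon>0$ so that $s_1\ge\psi$ and $\psi''\ge\psi''(p_0)/2$ within distance $3\epsilon$ of $p_0$.

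Start from a posterior satisfying \eqref{eq:straddle} with $n$ large, and stop the subsequent posterior means at the first time $\tau$ at which they differ from $p$ by more than $\epsilon$. The steps are uniformly small, so the stopped process stays within $3\epsilon$ of $p_0$. Monotonicity, optional stopping and Taylor's theorem give
\[
\psi(p_0)\ge s_1(p)\ge E\,s_1(p_{\tau\wedge j})\ge\psi(p)+\tfrac14\psi''(p_0)\,E(p_{\tau\wedge j}-p)^2 .
\]
We have $p_j\to\theta$ almost surely. By Doob's inequality and \eqref{eq:conc}, the last expectation has a limit as $j\to\infty$ that is at least
\[
v-\mathrm{pr}(\tau<\infty)\ge v-\mu_4/\epsilon^4=v\{1-o(1)\}.
\]
On the other hand, \eqref{eq:straddle} gives $\psi(p_0)-\psi(p)\le\psi'(p_0)v/p$. Since $\psi''=M\psi'$, letting $n\to\infty$ yields $M/4\le1/p_0<1/\delta$, a contradiction.

Thus $\sigma$ is continuous and equals $s_1$. Moreover $s_1$ is locally Lipschitz, and $s_1'e^{-Mp}$ is nonincreasing on $(\delta,1)$. Interchanging the outcomes shows that $s_0$ is locally Lipschitz and that $-s_0'e^{Mp}$ is nondecreasing on $(0,1-\delta)$. Outside a countable set both derivatives exist, and propriety gives
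\[
ps_1'(p)=-(1-p)s_0'(p).
\]
Call this common value $\omega(p)$. On $(\delta,1-\delta)$, the function $\omega e^{-Mp}/p$ is nonincreasing and $\omega e^{Mp}/(1-p)$ is nondecreasing. So $\omega$ extends to a locally Lipschitz function on $(0,1)$.

\emph{Step 4: conclusion.} At each posterior, \eqref{eq:swap} says that
\[
\int_{p_-}^p\omega(t)\,\frac{dt}{t}=\int_p^{p_+}\omega(t)\,\frac{dt}{1-t}.
\]
The two measures have the same total mass, $-\log[1-v/\{p(1-p)\}]$, so the two weighted averages of $\omega$ agree. Let $\omega$ be differentiable at $p_0$, take posteriors satisfying \eqref{eq:straddle}, and put $h=p_+-p_-\to0$. The averages differ by $\omega'(p_0)h/2+o(h)$, so $\omega'(p_0)=0$. A locally Lipschitz function with zero derivative almost everywhere is constant. Hence $\omega=a\ge0$, and integration gives $s_1(p)=a\log p+b(1)$ and $s_0(p)=a\log(1-p)+b(0)$. \qed

\subsection{Proof of Proposition \ref{p4}}

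For $z\in(0,\infty)^K$ write $z_A=\sum_{y\in A}z_y$ and $|z|=z_\Y$, and let $e_y$ be the coordinate vectors. Functions on $\Delta$ are extended to be homogeneous of degree zero. Posteriors are indexed by $\alpha\in\alpha^0+\mathbb N^K$, the sum of $\alpha^0$ and the vector of counts.

Part (ii) is a direct calculation. When $u=0$, the rule \eqref{eq:coarse} gives the score $b(y)+\sum_{A\ni y}c_A\log\alpha_A$ to the posterior $\alpha$. The total is $\sum_ib(y_i)+\sum_Ac_A\log\{\Gamma(\alpha_A)/\Gamma(\alpha^0_A)\}$, evaluated at the final $\alpha$, and this is symmetric.

For (i), let $s$ be proper and order invariant. Write $s(z)$ for the vector with entries $s_y(z)=s(y,z/|z|)$, and put $H(z)=z\cdot s(z)$. By propriety, $H$ is convex and homogeneous of degree one, and $s(z)$ is a subgradient at $z$ \citep{Gneiting2007}. For nonempty $B\subseteq\Y$ define
\[
\Lop_B=\sum_{x\in B}z_x\partial_x^2,\qquad \Lop=\Lop_\Y .
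\]
We show that $\Lop_BH$ is constant on the face indexed by $B$, for every $B$, and that these constants determine $H$ up to a linear function.

\emph{Step 1: the predictive distribution.} Put $\beta_x(z)=z_x\partial_xu(z)$, which is homogeneous of degree zero and belongs to $C^1(\bar\Delta)$. Integration by parts against the Dirichlet density gives the posterior identity
\[
E_\alpha\{(|\alpha|\theta_x-\alpha_x-\beta_x)h\}=E_\alpha(\theta_x\partial_xh),\qquad h\in C^1(\bar\Delta).
\]
Taking $h=1$ shows that the predictive distribution is $(\alpha+\bar\beta_\alpha)/|\alpha|$, where $\bar\beta_\alpha=E_\alpha\beta$ has Euclidean norm at most some integer $r$. The identity then becomes
\[
|\alpha|\operatorname{cov}_\alpha(\theta_x,h)=\operatorname{cov}_\alpha(\beta_x,h)+E_\alpha(\theta_x\partial_xh).
\]
If $|\alpha|\to\infty$ and $\alpha/|\alpha|\to q\in\Delta$, the posterior concentrates at $q$. Taking $h$ to be each coordinate of $\beta$, we obtain
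\begin{equation}\label{eq:beta}
|\alpha|(\bar\beta_{\alpha+e_x}-\bar\beta_\alpha)=|\alpha|\operatorname{cov}_\alpha(\theta_x,\beta)/E_\alpha\theta_x\to\partial_x\beta(q).
\end{equation}

\emph{Step 2: $\Lop H$ is constant as a distribution.} Write $D_xh(\alpha)=h(\alpha+e_x)-h(\alpha)$ and $\mathcal Eh=\sum_x\alpha_xD_xh$, and put
\[
G_x(\alpha)=s_x(\alpha+\bar\beta_\alpha)-D_xH(\alpha).
\]
Order invariance says that $D_yG_x=D_xG_y$. Let $J=K(r+1)$. When all coordinates of $\alpha$ exceed $J$, define
\[
\kappa(\alpha)=\sum_x\{H(\alpha+Je_x)-2H(\alpha)+H(\alpha-Je_x)\}.
\]
The convex function $z\mapsto H(z)-z\cdot s(\alpha)$ is nonnegative and vanishes at $\alpha$. It is at most $\kappa(\alpha)$ at the points $\alpha\pm Je_x$, hence on their convex hull, which contains the ball of radius $r+1$ about $\alpha$. Its subgradients within distance $r$ of $\alpha$ therefore have norm at most $\kappa(\alpha)$, and so $|G_x|\le2\kappa$. Applying propriety at $\alpha$ and at $\alpha+\bar\beta_\alpha$ also gives
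\[
0\le H(\alpha)-\alpha\cdot s(\alpha+\bar\beta_\alpha)\le\bar\beta_\alpha\cdot\{s(\alpha+\bar\beta_\alpha)-s(\alpha)\}\le r\kappa(\alpha).
\]
Consequently $\sum_x\alpha_xG_x=H-\mathcal EH+O(\kappa)$.

For $\phi\in C_c^\infty\{(0,\infty)^K\}$ and large real $N$, write $\langle h,\phi\rangle_N=N^{-K}\sum_\alpha h(\alpha)\phi(\alpha/N)$. The estimates below are uniform over bounded sets of test functions. Since $H(\alpha)=O(N)$ on the relevant range, two summations by parts give $\langle\kappa,\phi\rangle_N=O(1/N)$. As $\kappa\ge0$, the same bound holds with $\phi$ replaced by any bounded function of compact support.

On the unit cube centred at $\alpha$, the function $H$ is within $\kappa(\alpha)$ of its supporting plane. The midpoint rule therefore gives
\begin{equation}\label{eq:mid}
\langle H,\phi\rangle_N=N\int H\phi+O(1/N).
\end{equation}
Summation by parts and Taylor expansion of $\phi$ give, for any $h$,
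\begin{equation}\label{eq:sbp}
\langle\mathcal Eh,\phi\rangle_N=\Bigl\langle h,\,-\operatorname{div}(z\phi)+\frac{1}{2N}\Lop^*\phi+O(N^{-2})\Bigr\rangle_N,
\end{equation}
where $\Lop^*\phi=\sum_x\partial_x^2(z_x\phi)$ and the remainder has compact support. Euler's identity gives $\int H\{\phi+\operatorname{div}(z\phi)\}=0$. Combining these facts,
\begin{equation}\label{eq:weak}
\Bigl\langle\sum_x\alpha_xG_x,\phi\Bigr\rangle_N=-\frac12\int H\,\Lop^*\phi+O(1/N).
\end{equation}

Fix $y$ and a test function $\psi$. The function $\Psi(N)=N\langle G_y,\psi\rangle_N$ is bounded, and differentiation gives
\[
N\Psi'(N)=N\langle G_y,\psi-\operatorname{div}(z\psi)\rangle_N .
\]
The relations $D_yG_x=D_xG_y$ imply
\[
D_y\Bigl(\sum_x\alpha_xG_x\Bigr)=\mathcal EG_y+G_y(\cdot+e_y).
\]
Pair this identity with $N\psi$. By \eqref{eq:sbp}, the right side is $N\Psi'(N)+O(1/N)$. After summation by parts, \eqref{eq:weak} applies to the left side with $\phi=N\{\psi(\cdot-e_y/N)-\psi\}\to-\partial_y\psi$. Hence
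\[
N\Psi'(N)\to\frac12\int H\,\Lop^*\partial_y\psi .
\]
A nonzero limit would make $\Psi$ grow like $\log N$. So the limit is zero for all $y$ and $\psi$, and $\Lop H$ is a constant $c$.

The operator $\Lop$ is elliptic with smooth coefficients on the open orthant. Hence $H$ is smooth there, and $s=\nabla H$. From now on subscripts on $H$ denote derivatives.

\emph{Step 3: a third-order equation.} Put $z=\alpha+\bar\beta_\alpha$. Observing $x$ moves $z$ by $e_x+\bar\beta_{\alpha+e_x}-\bar\beta_\alpha$. The $k$th derivatives of $H$ are homogeneous of degree $1-k$. If $\alpha/|\alpha|\to q$, then by \eqref{eq:beta} the resulting change in $s_y$ is
\[
H_{xy}(z)+|\alpha|^{-2}\Bigl\{\tfrac12H_{xxy}(q)+\sum_kH_{yk}(q)\,\partial_x\beta_k(q)+o(1)\Bigr\}.
\]
By \eqref{eq:swap} this is symmetric in $x$ and $y$. Using homogeneity, we obtain on the whole orthant
\begin{equation}\label{eq:pde}
H_{xxy}-H_{xyy}=2M_{xy},\qquad M_{xy}=\sum_k(H_{xk}\,\partial_y\beta_k-H_{yk}\,\partial_x\beta_k).
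\end{equation}

\emph{Step 4: the faces.} The matrix with entries $(z_xz_y)^{1/2}H_{xy}$ is positive semidefinite with trace $c$. Hence $|H_{xy}|\le c(z_xz_y)^{-1/2}$, and $c\sum_xz_x\log z_x-H$ is convex. In particular $H$ is bounded above on $\Delta$. A convex function bounded above on the relative interior of a polytope extends continuously to the polytope \citep[Theorem 10.3]{Rockafellar1970}. So $H$ extends continuously to the closed orthant.

Let $x\in B\subsetneq\Y$. Multiply \eqref{eq:pde} by $z_y$, sum over $y\notin B$, and use $\Lop H=c$. This gives
\begin{equation}\label{eq:face}
\partial_x\Lop_BH=2\sum_{y\notin B}z_yM_{xy}-\partial_x^2\sum_{y\notin B}z_yH_y .
\end{equation}
Set $z_y=\epsilon$ for all $y\notin B$, keep the other coordinates in a compact subset of $(0,\infty)^B$, and let $\epsilon\to0$. Integrating the bound on the second derivatives gives $H_y=O\{\log(1/\epsilon)\}$. The derivatives of $\beta$ are bounded, and $\partial_x\beta_k=z_k\partial_x\partial_ku=O(\epsilon)$ for $k\notin B$. It follows that $z_yM_{xy}=O(\epsilon^{1/2})$ for $y\notin B$.

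The right side of \eqref{eq:face} thus tends to zero as a distribution on $(0,\infty)^B$, while $H$ converges locally uniformly to its boundary values $H^B$. Therefore $\Lop_BH^B$ is a constant $\ell_B$, and $H^B$ is smooth. We set $\ell_\Y=c$. For singletons $\ell_B=0$, since $H^B$ is then linear.

\emph{Step 5: identification.} Choose coefficients $c_A$ such that
\[
\sum_{A:\,A\cap B\ne\emptyset}c_A=\ell_B\qquad\text{for all nonempty }B.
\]
This square system is invertible. Indeed, a solution of the homogeneous system has $\sum_{A\subseteq C}c_A=0$ for every $C$, and so vanishes. The equations for singletons give $\sum_{A\ni y}c_A=0$. Hence
\begin{equation}\label{eq:Hstar}
H^*(z)=\sum_Ac_A\,z_A\log z_A+\sum_yb(y)z_y,
\end{equation}
with $b(y)=H(e_y)$, is homogeneous of degree one. It agrees with $H$ at the vertices and satisfies $\Lop_BH^*=\ell_B$ on each face.

On functions homogeneous of degree one, $\Lop_B$ acts on the corresponding face of the simplex as the Wright--Fisher operator $\sum_{x,y\in B}(q_x1_{x=y}-q_xq_y)\partial_x\partial_y$. This operator is elliptic in the relative interior of the face and has no lower-order terms. The maximum principle and induction on $|B|$ give $H=H^*$. Differentiating \eqref{eq:Hstar} yields \eqref{eq:coarse}, which proves (i).

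\emph{Step 6: generic priors.} Let $V$ be the finite-dimensional space of functions \eqref{eq:Hstar} with $\sum_{A\ni y}c_A=0$ for all $y$. Let $V_0\subseteq V$ consist of those with gradient of the form $a\log q(y)+b(y)$, $a\in\mathbb R$. Every $H\in V$ satisfies $H_{xxy}=H_{xyy}$, so by \eqref{eq:pde} order invariance requires $M=0$. The matrix $M(q)$ is bilinear in $(H,u)$, and it vanishes for $H\in V_0$ because the logarithmic score is always order invariant.

Suppose that $\nabla u(q)=0$. The Hessian $U$ of $u$ at $q$ can then be any symmetric matrix with $Uq=0$. With $Q=\operatorname{diag}(q)$,
\[
M(q)=H''QU-UQH''.
\]
This vanishes for all such $U$ only if $Q^{1/2}H''Q^{1/2}$ is a multiple of the identity on the orthogonal complement of $(q_y^{1/2})_y$. Its trace $\Lop H$ is constant, so if this happens for a dense set of $q$ then $H\in V_0$. For each $H\in V\setminus V_0$ there are thus infinitely many $q$ at which some $U$ gives $M(q)\ne0$.

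Choosing a new point each time, and so reducing the dimension of the common kernel, we find finitely many distinct points $q_j$ and matrices $U_j$ whose conditions $M(q_j)=0$ define exactly $V_0$. Let $u_*$ be smooth, with zero gradient and Hessian $U_j$ at each $q_j$. The linear map $\Lambda_u:H\mapsto\{M(q_j)\}_j$ on $V/V_0$ is then injective for $u=u_*$.

The set of $u$ for which $\Lambda_u$ is injective is open in $C^2(\bar\Delta)$. It is also dense, because some maximal minor of $\Lambda_{u+tu_*}=\Lambda_u+t\Lambda_{u_*}$ is a nonzero polynomial in $t$. For every such $u$, part (i) shows that an order invariant proper rule has $H\in V_0$, and convexity gives $a\ge0$. This proves (iii). \qed

\end{document}
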